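# On the width of lattice-free simplices of given volume

Claude

*Autonomous unpublished manuscript*

## I Introduction

An integral simplex is *lattice-free* (or *empty*) when it has no integral point besides its vertices. These simplices are the cells of the finest triangulations of integral polytopes, and they describe the terminal abelian quotient singularities. Two integers measure the size of such a simplex $\sigma$ of dimension $d$:

- its *determinant* $N=d!\,\mathrm{vol}(\sigma)$;
- its *width*, the least length of $u(\sigma)$ for a non-zero integral linear form $u$.

Kantor [K] translated the existence of a lattice-free simplex with prescribed dimension, determinant and width into a question on lattices. By counting, he found widths close to $N^{1/d}$ for primes $N$ of the order of $d!$. Later constructions give larger widths for special determinants (see II.2).

We treat all determinants. For $d\ge3$, let $W(d,N)$ be the largest width of a lattice-free simplex of dimension $d$ and determinant exactly $N$, and put
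$$\nu=N^{1/d}.$$

**Theorem 1.** *For each $0<\varepsilon<1$ there is $c>0$ such that, whenever $\nu\le c\,d/\log d$,*
$$2\lfloor \nu-\varepsilon\rfloor\le W(d,N)\le 2\lfloor \nu\rfloor .$$
*In particular, if the fractional part of $\nu$ is at least $\varepsilon$, then*
$$W(d,N)=2\lfloor N^{1/d}\rfloor .$$

Both restrictions are needed: the formula fails when $\nu$ is an integer, and whenever $\nu\ge 2d/\log d$ (see II.3). Without these restrictions we obtain the leading term.

**Theorem 2.** *For each $\eta>0$, as soon as $\min(\nu,d)$ is large enough,*
$$(2-\eta)\min(\nu,d)\le W(d,N)\le 2\min(\nu,d).$$

In both theorems the lower bound is reached by cyclic simplices, that is, by lattices $\mathbb Z^d+\mathbb Z\,y/N$ of the kind used in [K]. No arithmetic condition is put on $N$.

The bound $2\lfloor\nu\rfloor$ holds for all integral simplices. Thus, up to $N=d^d$, being lattice-free costs asymptotically nothing in width. The bound $2d$ is the recent flatness theorem of Wang and Xue [WX]. We use it only for the upper bound when $N>d^d$.

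The proofs have two steps. We show first that one lattice-free polytope with $d+1$ vertices, of dimension slightly less than $d$, lifts to simplices of every determinant above a threshold close to its own normalized volume (par. II). We then build such polytopes with large width and almost the least possible volume (par. III).

**Notations**

$\sigma_d$: the simplex with vertices $0,e_1,\dots,e_d$.

$|x|$: the sum of the absolute values of the coordinates of $x$.

$\|\lambda\|$: the norm $\max(0,\lambda_1,\dots,\lambda_d)-\min(0,\lambda_1,\dots,\lambda_d)$. It bounds every $|\lambda_i|$, and it does not increase when coordinates are deleted.

## II. From one polytope to every determinant

### II.1. Simplices and lattices

We use the dictionary of [K, par. II]. Send an integral simplex of determinant $N$ onto $\sigma_d$ by an affine map. The integral points become a lattice $M$ containing $\mathbb Z^d$ with index $N$, and every such $M$ arises in this way.

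The simplex is lattice-free if and only if $M\cap\sigma_d$ is the set of vertices of $\sigma_d$. Its width is
$$\min\{\|\lambda\| : \lambda\in M^*,\ \lambda\neq0\},$$
where the dual lattice $M^*$ has index $N$ in $\mathbb Z^d$. The simplex is *cyclic* if the group $M/\mathbb Z^d$ is cyclic.

### II.2. Earlier work

$d=3$: every determinant occurs, and the width is always one [Wh]. By taking pyramids, every determinant occurs for all $d\ge3$.

$d=4$: the largest width is four, reached for $N=101$ only [IS].

Large $d$:

- Kantor [K] obtained widths $(1/e-o(1))d$, and Sebő [S] obtained $d-2$.
- Doolittle, Katthän, Nill and Santos [DKNS] studied circulant simplices of even dimension, one for each even width. They found lattice-free ones of width about $1.1346\,d$. We use these simplices in III.2.
- A convex body is *hollow* if its interior has no integral point. Codenotti and Santos [CS] built wide hollow integral polytopes by direct sums. Mayrhofer, Schade and Weltge [MSW] built hollow simplices of width $2d-O(\sqrt d)$, whose vertices are not required to be integral. We use both ideas in III.4 and III.5.
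- Wang and Xue [WX, Theorem 1.1] proved that every hollow convex body in $\mathbb R^d$ has width at most $2d/(d+1)^{1/d}$. Hence
$$W(d,N)\le 2d. \tag{1}$$

### II.3. Upper bounds

**Proposition 1.** *Every integral simplex of dimension $d$ and determinant $N$ has width $w$ satisfying*
$$w\le 2\lfloor\nu\rfloor \qquad\text{and}\qquad w\le 2\nu\,(d+1)^{-1/d}. \tag{2}$$

*Proof.* Both bounds are classical. The set $\{0,\dots,\lfloor\nu\rfloor\}^d$ has more than $N$ points, so two of them are congruent modulo $M^*$. Their difference has norm at most $2\lfloor\nu\rfloor$.

There are $(k+1)^{d+1}-k^{d+1}$ integral vectors of norm at most $k$ [K, proof of Lemma 4], so the unit ball of $\|\cdot\|$ has volume $d+1$. Minkowski's theorem gives $(d+1)w^d\le 2^dN$. ∎

*Remark.* The second bound is smaller than the first when $\nu$ is an integer. Since $1-(d+1)^{-1/d}\ge (\log d)/(2d)$, it is also smaller when $\nu\ge 2d/\log d$. The range of Theorem 1 is therefore optimal, up to the value of $c$.

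### II.4. Lifting

**Definition 1.** An integral $r\times d$ matrix $A$, with $r<d$, is *spanning* if its columns generate $\mathbb Z^r$. Equivalently, its rows are independent modulo every prime. Its *defect* is $j=d-r$, and its *width* is
$$w(A)=\min\{\|A^Tu\| : u\in\mathbb Z^r,\ u\ne0\}.$$
We write $D(A)$ for the largest absolute value of an $r\times r$ minor.

**Definition 2.** The matrix $A$ is *lattice-free* if the only points $x\in\sigma_d$ with $Ax\in\mathbb Z^r$ are the vertices of $\sigma_d$.

**Lemma 1.** *Let $S$ be an invertible $r\times r$ submatrix of $A$. If the entries of $S^{-1}A$ have absolute value at most $\beta$, with $\beta\ge1$, then*
$$D(A)\le j!\,\beta^j\,|\det S|.$$
*If $|\det S|=D(A)$, these entries have absolute value at most $1$.*

*Proof.* Up to the order of the columns, $S^{-1}A=(I\mid X)$, where $X$ has $j$ columns. Each maximal minor is, up to sign, a minor of $X$ of size at most $j$. The second assertion is Cramer's rule. ∎

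Lifts of a fixed polytope were used in [BHHS] to produce infinite families of given width. We need a quantitative version which reaches every determinant.

**Proposition 2.** *Let $A$ be spanning and lattice-free, with $d$ columns and defect $j$. Let $k\le w(A)$ be a positive integer. For every integer*
$$N\ge 2^{j^2}(kd)^j\,D(A) \tag{3}$$
*there is a cyclic lattice-free simplex of dimension $d$, determinant $N$ and width at least $k$.*

*Proof.* Let $\Gamma=\ker A\cap\mathbb Z^d$. Since $A$ is spanning, the integral vectors orthogonal to $\Gamma$ are exactly those of $A^T\mathbb Z^r$. A primitive sublattice of $\mathbb Z^d$ and its orthogonal lattice have the same covolume. By the Cauchy–Binet formula,
$$\det\Gamma=\sqrt{\det AA^T}\le d^{j/2}D(A).$$

By Hermite's inequality, $\Gamma$ has a basis $a_1,\dots,a_j$ whose Euclidean lengths have product at most $2^{j^2}\det\Gamma$ (see [M] for these facts). Put $b_i=k|a_i|$. Then (3) gives $b_1\cdots b_j\le N$. Define
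$$y=a_1+b_1a_2+\dots+b_1\cdots b_{j-1}a_j,\qquad M=\mathbb Z^d+\mathbb Z\,\frac yN .$$

The vector $y$ is primitive in $\Gamma$, hence in $\mathbb Z^d$. So $M/\mathbb Z^d$ is cyclic of order $N$. Since $Ay=0$, we have $AM\subset\mathbb Z^r$, and $M$ meets $\sigma_d$ only in its vertices.

Let $\lambda\in M^*$ satisfy $\|\lambda\|<k$. Then $|a_i\cdot\lambda|\le b_i-1$ for all $i$, and therefore
$$|y\cdot\lambda|\le b_1\cdots b_j-1<N.$$
As $N$ divides $y\cdot\lambda$, we get $y\cdot\lambda=0$. Reduction modulo $b_1$ gives $a_1\cdot\lambda=0$. Dividing by $b_1$ and repeating, we find $a_i\cdot\lambda=0$ for all $i$. Thus $\lambda\in A^T\mathbb Z^r$, and $\|\lambda\|<w(A)$ forces $\lambda=0$. ∎

## III. Building the polytopes

Throughout, $\mu$ is a positive integer.

### III.1. Large width with small minors

We first ignore the lattice-free condition.

**Lemma 2.** *Let $c\ne0$ be an integral vector whose coordinates have sum zero. If $c\cdot\lambda=\mu\,c\cdot c$, then $\max_i\lambda_i-\min_i\lambda_i\ge2\mu$.*

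*Proof.* We have $\mu|c|\le\mu\,c\cdot c=c\cdot\lambda\le\frac12|c|\,(\max_i\lambda_i-\min_i\lambda_i)$. ∎

**Proposition 3.** *For each $0<\varepsilon<1$ there is $j_0$ with the following property. For all $\mu\ge1$ and $f\ge j_0$, there is a spanning matrix $A_1$ with $f$ columns and defect at most $j_0$ such that*
$$w(A_1)\ge2\mu,\qquad D(A_1)\le j_0!\,f\,(\mu+\varepsilon/2)^f .$$

*Proof.* Fix an integer $\tau\ge2$ with $(\tau+1)^{1/\tau}\le1+\varepsilon^2/4$, and put $j_0=2\tau$.

a/ Suppose $\mu\ge2/\varepsilon$. Define an $f\times f$ matrix $P$ by
$$(Pc)_i=\mu c_i+c_{i+1}-c_{i-1}\qquad(c_0=c_{f+1}=0).$$
It satisfies $c\cdot Pc=\mu\,c\cdot c$. Take as rows of $A_1$ the vectors $P(e_i-e_{i+1})$, for $2\le i\le f-2$. They are the successive shifts of
$$(1,\ \mu-1,\ -\mu-1,\ 1,\ 0,\dots,0).$$
So $A_1$ is spanning, of defect $3$. A non-trivial integral combination of the rows has the form $Pc$, with $c$ as in Lemma 2. Hence $w(A_1)\ge2\mu$.

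All singular values of $P$ are at least $\mu\ge1$. So $P$ multiplies volumes in any subspace by at most $|\det P|$, and Hadamard's inequality gives
$$|\det P|\le(\mu^2+2)^{f/2}\le(\mu+1/\mu)^f\le(\mu+\varepsilon/2)^f .$$
The chosen vectors $e_i-e_{i+1}$ span a volume $\sqrt{f-2}$. The bound follows, since $D(A_1)$ is at most the volume spanned by the rows.

b/ Suppose $\mu<2/\varepsilon$. Let $P=\mu(I+J)$, where $J$ is the $\tau\times\tau$ matrix of ones. This is the matrix of a dilate of the extremal simplex in Makai's problem on volume and width. We have $\det P=\mu^\tau(\tau+1)$, and $P^{-1}$ does not increase Euclidean lengths.

Let $u\neq0$ be integral, with coordinate sum $s$. The list $(-s,u_1,\dots,u_\tau)$ contains a positive and a negative integer. Adding $s$ to each term and multiplying by $\mu$ gives $(0,Pu)$. Hence $\|Pu\|\ge2\mu$.

Put $\ell=\lfloor f/\tau\rfloor-1$. Split the $f$ variables into blocks $x_0,\dots,x_\ell\in\mathbb R^\tau$ and fewer than $\tau$ remaining variables, which receive zero columns. Define
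$$A_1x=(Px_a+x_{a-1})_{1\le a\le\ell}.$$
The defect is less than $2\tau$. The columns of $x_0,\dots,x_{\ell-1}$ form a unitriangular matrix, so $A_1$ is spanning.

Given a non-zero integral $u=(u_1,\dots,u_\ell)$, take the last $a$ with $u_a\ne0$. The block of $A_1^Tu$ corresponding to $x_a$ is $Pu_a$. Hence $w(A_1)\ge2\mu$.

Let $S$ consist of the columns of $x_1,\dots,x_\ell$. Then
$$|\det S|=\bigl(\mu(\tau+1)^{1/\tau}\bigr)^{\tau\ell}\le(\mu+\varepsilon/2)^f.$$
The columns of $S^{-1}A_1$ corresponding to $x_0$ have blocks $\pm P^{-a}e_i$. Lemma 1 applies with $\beta=1$. ∎

### III.2. A small lattice-free polytope

Let $n\ge8\mu+11$ be odd, and read indices modulo $n$. The circulant simplex of [DKNS] has vertices
$$v_i=e_i+\mu(e_{i-1}-e_{i+1}),$$
in the hyperplane of $\mathbb R^n$ where the coordinates have sum $1$. We add two points,
$$v_i'=v_i+e_{i-1}-e_{i+1}\qquad(i=0,1).$$
Choose lattice coordinates in the hyperplane, with origin $v_0$. Let $A_0$ be the matrix whose columns are the other $n+1$ points. Its defect is $2$.

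The width and the volume of the circulant simplex are known from [DKNS]. We include their short proofs.

**Proposition 4.** *The matrix $A_0$ is spanning and lattice-free, and*
$$w(A_0)\ge2\mu,\qquad D(A_0)\le8(\mu+1)^{n+2}.$$

*Proof.* a/ *Spanning.* Let $\chi$ be a linear form modulo a prime $p$ which vanishes on all $n+2$ points. Comparing $v_i$ with $v_i'$ gives $\chi_0=\chi_1=0$. The relations $\chi_i+\mu(\chi_{i-1}-\chi_{i+1})=0$ then give $\chi=0$, directly if $p$ divides $\mu$ and by induction otherwise. So the points generate $\mathbb Z^n$, and their differences generate the lattice of the hyperplane.

b/ *Width.* Let $u\in\mathbb Z^n$ be non-constant, and put $c_i=u_{i-1}-u_{i+1}$. The vector $c$ has sum zero, and it is non-zero because $n$ is odd. We have $u\cdot v_i=u_i+\mu c_i$ and $c\cdot u=0$. Lemma 2 applies.

c/ *Minors.* Let $V$ be the circulant matrix with columns $v_i$. The roots of $\mu X^2-X-\mu$ are $\alpha$ and $-1/\alpha$, with $1<\alpha\le1+1/\mu$. Therefore
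$$|\det V|=\prod_{\zeta^n=1}|\mu\zeta^2-\zeta-\mu|=\mu^n(\alpha^n-\alpha^{-n})\le(\mu+1)^n .$$
As $V-I$ is antisymmetric, $V^{-1}$ does not increase Euclidean lengths. The barycentric coordinates of $v'_0$ and $v'_1$ are thus at most $2(\mu+1)$ in absolute value. Lemma 1 gives the bound.

d/ *Lattice points.* Consider a convex combination of the $n+2$ points which is integral. Let $y_i$ be the weight of $v_i'$, with $y_i=0$ for $i\ne0,1$. Let $m_i$ be the total weight of $v_i$ and $v_i'$. Put $h_i=\mu m_i+y_i$ and $K=\mu+1$. Then
$$\sum_i m_i=1,\qquad 0\le h_i\le Km_i,\qquad m_i+h_{i+1}-h_{i-1}\in\mathbb Z. \tag{4}$$

It is enough to deduce from (4) that some $m_i$ equals $1$. Indeed, (4) at the index $i-1$ then gives $h_i\in\mathbb Z$. So $y_i\in\{0,1\}$, and all the weight is on one point.

For integers $a<b$ of the same parity, put $m(a,b)=m_{a+1}+m_{a+3}+\dots+m_{b-1}$. Summing (4) gives
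$$m(a,b)+h_b-h_a\in\mathbb Z. \tag{5}$$

Let $s=\min_i(m_i+m_{i+1})$, so that $s\le2/n$. The conditions (4) are invariant under cyclic shifts, so we may assume $s=m_0+m_1$. Then $|h_1-h_0|\le Ks<1$.

By (5) with $a=0$ and $b=n+1$, the sum $m_1+m_3+\dots+m_n$ is within $Ks$ of $0$ or of $1$. Hence one of the two parity classes of $\{1,\dots,n\}$ has total weight at most $Ks$. Call it *light*.

If $s=0$, then $h$ vanishes on the light class and at $0$ and $n+1$. By (4), the weights of the other class are integers, and one of them is $1$.

Suppose $s>0$. Let $a\in\{0,1\}$ have the parity of the light class. Among the $K$ light indices $b=a+2t$ with $2K<t\le3K$, choose one with $m_b\le s$. Then
$$0\le h_a\le Ks,\qquad 0\le h_b\le Ks.$$
The indices $a+1,\dots,b$ form $t$ consecutive pairs, and the light ones carry at most $Ks$. Thus
$$m(a,b)\ge ts-Ks>Ks.$$
Since $n-b\ge(8K+3)-(6K+1)=2K+2$, the indices $b+1,\dots,n$ contain $K+1$ disjoint consecutive pairs. Thus
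$$1-m(a,b)>Ks.$$
The number in (5) lies strictly between $0$ and $1$, a contradiction. ∎

### III.3. The exact formula

The product of two copies of the preceding polytope is lattice-free and has about $n^2$ vertices. We place the columns of $A_1$ above distinct vertices of this product.

Fix $\varepsilon$, and let $\mu\le d/20$, with $d$ large in terms of $\varepsilon$. Let $n$ be the least odd integer with $n\ge\max(8\mu+11,\sqrt d)$, and put $f=d-2(n+1)$. Then $j_0\le f\le(n+1)^2$.

Write $g_1,\dots,g_{n+1}$ for the columns of $A_0$, put $g_0=0$, and write $c_1,\dots,c_f$ for the columns of $A_1$. Choose distinct pairs $(a_t,b_t)\in\{1,\dots,n+1\}^2$, for $1\le t\le f$. Let $A$ have the $d$ columns
$$(g_i,0,0),\qquad(0,g_i,0),\qquad(g_{a_t},g_{b_t},c_t)\qquad(1\le i\le n+1,\ 1\le t\le f).$$

**Lemma 3.** *The matrix $A$ is spanning and lattice-free, of defect $j\le j_0+4$, and*
$$w(A)\ge2\mu,\qquad D(A)\le j!\,d^j\,D(A_0)^2D(A_1).$$

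*Proof.* The matrix is block triangular with spanning diagonal blocks, so it is spanning.

The origin and the $d$ columns have their first two components of the form $(g_a,g_b)$, with distinct labels $(a,b)$. Take a convex combination of these points which is integral. By Proposition 4, all points with positive weight have the same $a$ and the same $b$. So only one point has positive weight.

Let $u=(u',u'',u''')$ be integral and non-zero. If $u'\neq0$, the columns of the first kind give $\|A^Tu\|\ge2\mu$. If $u''\ne0$, those of the second kind do. Otherwise $\|A^Tu\|=\|A_1^Tu'''\|\ge2\mu$.

In each diagonal block choose columns realizing the largest minor. Together they give a submatrix $S$ with $|\det S|=D(A_0)^2D(A_1)$. By the last assertion of Lemma 1, columns of the first two kinds have coordinates of absolute value at most $1$ in this basis.

For a remaining column of the third kind, cancel its last component with the chosen columns of that kind. The coefficients have absolute value at most $1$. In each of the first two components there remains a combination of at most $d$ vectors $g_i$, again with such coefficients. So Lemma 1 applies with $\beta=d$. ∎

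Apply Proposition 2 with $k=2\mu$. There is $C=C(\varepsilon)$ such that every integer
$$N\ge d^{\,C}(\mu+1)^{2n}(\mu+\varepsilon/2)^f \tag{6}$$
is the determinant of a cyclic lattice-free simplex of dimension $d$ and width at least $2\mu$.

Now let $1\le\mu\le c\,d/\log d$, with $c$ small in terms of $\varepsilon$. This forces $d$ to be large, and it gives $f\ge d/2$. We have
$$\frac{\mu+1}{\mu+\varepsilon}\le 1+\frac1\mu,\qquad\frac{\mu+\varepsilon/2}{\mu+\varepsilon}\le1-\frac{\varepsilon}{4\mu}.$$
So the right side of (6), divided by $(\mu+\varepsilon)^d$, is at most
$$\exp\Bigl(\frac1\mu\Bigl(C\mu\log d+2n-\frac{\varepsilon d}{8}\Bigr)\Bigr).$$
Since $n\le8\mu+\sqrt d+13$, this is at most $1$ for $c$ small enough. Hence (6) holds for every $N\ge(\mu+\varepsilon)^d$.

Take $\mu=\lfloor\nu-\varepsilon\rfloor$, the case $\mu=0$ being trivial. Together with (2), this proves:

**Theorem 1.** *If $\nu\le c(\varepsilon)\,d/\log d$, then $2\lfloor\nu-\varepsilon\rfloor\le W(d,N)\le2\lfloor\nu\rfloor$.* ∎

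*Remark.* With $\varepsilon=1/2$, condition (6) holds for $N\ge d^{\,C}(\mu+1)^d$, where $C$ is absolute. For large $d$ and all $\nu\le d/20$ we therefore have
$$2\nu\,d^{-C/d}-4\le W(d,N)\le2\nu\,(d+1)^{-1/d}.$$
In this range $W(d,N)=2\nu-O(\log d)$.

### III.4. A cone with no low lattice point

The preceding construction needs about $16\mu$ coordinates to reach the width $2\mu$. To reach widths close to $2d$, we start instead from a variant of the hollow simplices of [MSW], turned into a cone with integral apex.

Fix an integer $q\ge2$ and put
$$n=q^2,\qquad\delta=1-1/q,\qquad R=q^2-q,\qquad\omega=R(2-1/q).$$
For $\xi=(\xi_0,\dots,\xi_{n-1})$ write $s=\sum_i\xi_i$. Let $G$ be the $n\times n$ matrix whose rows are the linear forms
$$k_i=R(\xi_i-\delta\xi_{i-1})-s/q\quad(1\le i<n),\qquad\text{and}\qquad\omega s .$$
The matrix $qG$ is integral.

**Lemma 4.**

*i) $0<|\det G|\le2qR^n$.*

*ii) $\|G^Tu\|\ge\omega$ for every non-zero integral $u$.*

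*iii) If $\xi\ge0$, $\xi\ne0$ and $G\xi\in\mathbb Z^n$, then $|\xi|>1$.*

*Proof.* i) Removing the terms $s/q$ by row operations gives
$$|\det G|=\omega R^{n-1}(1+\delta+\dots+\delta^{n-1})\le 2qR^n.$$

ii) Let $u_1,\dots,u_{n-1}$ be the coefficients of the forms $k_i$, and put $u_0=u_n=0$. If they all vanish, $G^Tu$ is a constant vector of norm at least $\omega$.

Otherwise, the coordinates of $G^Tu$ are the numbers $R(u_i-\delta u_{i+1})$, up to a common additive constant. Let $u^+>u^-$ be the largest and the smallest $u_i$. Going round the cycle, there is $i$ with $u_i=u^+>u_{i+1}$, and there
$$u_i-\delta u_{i+1}\ge u^+/q+\delta.$$
Similarly, at some index this expression is at most $u^-/q-\delta$. The difference is at least $1/q+2\delta=2-1/q$.

iii) Suppose $0<s\le1$. Define the integer $k_0=-1-(k_1+\dots+k_{n-1})$. Since $R/q-n/q=-1$,
$$k_0=R(\xi_0-\delta\xi_{n-1})-s/q-(1-s).$$
Reading indices modulo $n$, we find for each $0\le i<n$
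$$\sum_{t=0}^{n-1}\delta^tk_{i-t}=(1-\delta^n)(R\xi_i-s)-(1-s)\delta^i\ge-1+\delta^ns>-1. \tag{7}$$

We now use the classical cycle lemma. Let $i$ be the first index in $\{0,\dots,n-1\}$ at which $k_0+\dots+k_i$ is smallest. As the total sum is $-1$, all the sums
$$k_i+k_{i-1}+\dots+k_{i-t}\qquad(0\le t<n)$$
are at most $-1$. By Abel summation, the left side of (7) is a convex combination of these sums. This is a contradiction. ∎

The cone generated by the columns of $G$ contains a basis of $\mathbb Z^n$. To find one, take a primitive vector in its interior, extend it to a basis, and add large multiples of this vector to the others.

We thus have a unimodular matrix $B$ such that $H=G^{-1}B$ has non-negative entries. Let $\gamma$ be an integer bounding the column sums of $H$. Then
$$|Hx|\le\gamma|x|,\qquad\|H^Tv\|\le\gamma\|v\|. \tag{8}$$
All these data depend only on $q$.

### III.5. A cycle of cones

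A direct sum of many copies of this cone, in the manner of [CS], has low lattice points on its boundary. We remove them by linking the copies in a cycle.

Put $\ell=\lfloor d/n\rfloor-1$, and let $T$ be a multiple of $q$ with
$$2\gamma\le T\le\ell-2\gamma. \tag{9}$$
Take blocks of variables $x_a\in\mathbb R^n$, for $a\in\mathbb Z/\ell\mathbb Z$. There remain $j=d-n\ell$ variables, with $n\le j<2n$. Use them as all the coordinates of a vector $y_0\in\mathbb R^n$ and the first $j-n$ coordinates of a vector $y_1\in\mathbb R^n$. The other coordinates of $y_1$, and all the other vectors $y_a$, are zero.

Put $m_a=x_a+y_a$. Define an integral matrix $A$, with $d$ columns and $\ell$ blocks of rows, by
$$z_a=TG\,m_a+B\,y_a+B\,m_{a-1}\qquad(a\in\mathbb Z/\ell\mathbb Z). \tag{10}$$

**Proposition 5.** *The matrix $A$ is spanning and lattice-free, of defect $j$, and*
$$w(A)\ge(T-\gamma)\,\omega,\qquad D(A)\le j!\,2^j\,(2qR^n)^\ell\,(T+\gamma)^{n\ell}.$$

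*Proof.* a/ *Spanning.* Let $(u_a)$ be a relation between the rows modulo a prime. Subtracting the columns of $x_0$ from those of $y_0$ gives $B^Tu_0=0$, so $u_0=0$. The columns of $x_a$ give
$$(TG)^Tu_a+B^Tu_{a+1}=0.$$
By induction all the $u_a$ vanish.

b/ *Lattice points.* Take a non-zero point of $\sigma_d$ for which all the $z_a$ are integral. We have $0\le y_a\le m_a$ and $\sum_a|m_a|\le1$.

Suppose no $m_a$ vanishes. Since $z_a=G(Tm_a+Hy_a+Hm_{a-1})$, Lemma 4 iii) and (8) give
$$(T+\gamma)|m_a|+\gamma|m_{a-1}|>1\quad\text{for all }a.$$
Summing over $a$ yields $T+2\gamma>\ell$, contrary to (9).

So there is $a$ with $m_a\neq0$ and $m_{a+1}=0$. Then $z_{a+1}=Bm_a$, and $m_a$ is integral. It is therefore a unit vector, and all the other $m_b$ vanish. Now (10) shows that $By_a$, and hence $y_a$, is integral. The point is a vertex of $\sigma_d$.

c/ *Width.* Let $u=(u_a)$ be integral and non-zero, and put $v_a=G^Tu_a$. The block of $A^Tu$ corresponding to $x_a$ is $Tv_a+H^Tv_{a+1}$. Choose $a$ with $\|v_a\|$ largest. By (8) and Lemma 4 ii), this block has norm at least $(T-\gamma)\|v_a\|\ge(T-\gamma)\omega$.

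d/ *Minors.* The columns of the $x_a$ form the square matrix
$$S=\mathrm{diag}(G,\dots,G)\,(TI+H'),$$
where $H'$ is non-negative with column sums at most $\gamma$. So $S$ is invertible, and $|\det S|\le|\det G|^\ell(T+\gamma)^{n\ell}$.

Each remaining column of $S^{-1}A$ is a unit vector plus a vector $(TI+H')^{-1}h$, where $h$ is a column of $H$ placed in one block. We have
$$|(TI+H')^{-1}h|\le\frac{\gamma}{T-\gamma}\le1.$$
Lemma 1 applies with $\beta=2$. ∎

It remains to choose $T$. Keep $q$ fixed, and put
$$t=\min(\nu,d),\qquad\rho=(2q)^{1/n}>1.$$
Let $T$ be the largest multiple of $q$ not exceeding $t/(\rho n)$. Condition (9) holds when $t$ is large.

Apply Proposition 2 with the integer $k=(T-\gamma)\omega\le2d$. Since $R/n=1-1/q$, the right side of (3) is at most
$$d^{\,C}\bigl(\rho R(T+\gamma)\bigr)^d\le d^{\,C}\bigl((1-1/q)\,t+\rho R\gamma\bigr)^d,$$
where $C$ depends only on $q$. For large $t$ this is at most $t^d\le N$, because $d\ge t$ and $d^{C/d}\to1$.

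We obtain a cyclic lattice-free simplex of dimension $d$, determinant $N$ and width at least
$$(T-\gamma)\,\omega\ge\frac{(1-1/q)(2-1/q)}{\rho}\;t-(q+\gamma)\,\omega .$$
The coefficient of $t$ tends to $2$ as $q\to\infty$. Together with (1) and (2), this proves:

**Theorem 2.** *As $\min(N^{1/d},d)$ tends to infinity,*
$$W(d,N)=(2+o(1))\min(N^{1/d},d).$$
∎

In particular, the largest width $w(d)$ of a lattice-free simplex of dimension $d$, for which [K] gives $\liminf w(d)/d\ge1/e$, satisfies
$$\lim_{d\to\infty}\frac{w(d)}{d}=2 .$$
Widths $(2-o(1))d$ occur for every determinant $N\ge d^d$, and they require $N^{1/d}\ge(1-o(1))d$.

**Final Remark.** The paper [K] ends by observing that lattices with several generators do not improve its counting bound. Theorems 1 and 2 show that one generator already suffices to reach the optimum: exactly in the first case, asymptotically in the second.

Two questions are not settled here. When $\nu$ lies just above an integer, Theorem 1 leaves three possible values for $W(d,N)$. And Theorem 2 does not give the order of $2d-w(d)$.
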